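\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Om}{\Omega}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\tu}{\widetilde u}
\newcommand{\wh}{\widehat}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\begin{document}

\title[Finite volume element methods of every order]
{Finite volume element methods of every order\\ on arbitrary simplicial meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Finite volume element methods of degree $k$ on simplicial meshes in $\R^d$,
$d\ge2$, are considered for the heat equation and its stationary counterpart.
For every $k$ and $d$ we construct polyhedral control volumes, by deforming
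the usual ones, for which the method has the mass and stiffness matrices of
the Galerkin method on every mesh. The method is therefore stable without any
angle condition. It has optimal order error bounds, also for initial data only
in $L_2$, without any symmetry of the mesh. Conversely, we prove that a finite
volume element method which is uniformly stable, or coercive, or symmetric on
all meshes must have the Galerkin stiffness matrix. In the plane this excludes
the usual control volumes for every $k\ge2$, and evenly spread convex ones for
large $k$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Om\subset\R^d$, $d\ge2$, be a bounded polyhedral Lipschitz domain. Our
model problem is the heat equation
\begin{equation}\label{heat}
u_t-\Delta u=0\ \text{ in }\Om,\quad u=0\ \text{ on }\partial\Om,
\quad\text{for }t>0,\quad\text{with }u(0)=v.
\end{equation}
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of
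$L_2=L_2(\Om)$. Smoothness is measured in the spaces $\dot H^s$ with norms
$|w|_s=\|(-\Delta)^{s/2}w\|$, where $\Delta$ is the Dirichlet Laplacian. The
solution $u(t)=E(t)v$ satisfies $|u(t)|_s\le Ct^{-s/2}\|v\|$ for $s\ge0$.

Let $\T_h$ be a conforming triangulation of $\Om$ into simplices $\tau$ of
diameter $h_\tau\le h$. A family of triangulations is called regular if
$h_\tau/\rho_\tau$ is bounded, where $\rho_\tau$ is the inradius. Let $\PP_k$
denote the polynomials of degree at most $k$, and let $S_h$ consist of the
continuous functions which vanish on $\partial\Om$ and belong to $\PP_k$,
$k\ge1$, on each $\tau$. The Galerkin solution $u_h(t)\in S_h$ is given by
\begin{equation}\label{fem}
(u_{h,t},\chi)+(\nabla u_h,\nabla\chi)=0,\quad\forall\chi\in S_h,
\quad\text{with }u_h(0)=v_h.
\end{equation}
Its accuracy depends on the mesh only through an approximation property,
\begin{equation}\label{approx}
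\inf_{\chi\in S_h}\|\nabla(w-\chi)\|\le Ch^{r-1}|w|_r,\quad\forall w\in\dot H^r,
\quad\text{where }2\le r\le k+1 .
\end{equation}
For regular families this holds with $r=2$ if $\Om$ is convex, and with
$r=k+1$ if $\dot H^{k+1}\subset H^{k+1}(\Om)$, as for a rectangular box. If
\eqref{approx} holds and $v_h=P_hv$ is the $L_2$--projection of $v$, then, see
\cite{BSTW,Thomee},
\begin{equation}\label{est}
\|u_h(t)-u(t)\|\le Ch^rt^{-(r-s)/2}|v|_s,\quad\text{for }0\le s\le r,\ t>0.
\end{equation}

In a finite volume element method each Lagrange node $z$ is given a control
volume $V_z$. These sets partition $\Om$, and are assembled from affine images
of a fixed partition of a reference simplex. With $Z_h^0$ the set of interior
nodes, one seeks $\tu_h(t)\in S_h$ such that
\begin{equation}\label{fv}
\int_{V_z}\tu_{h,t}\,dx-\int_{\partial V_z}\nabla\tu_h\cdot n\,d\sigma=0,
\quad\forall z\in Z_h^0,\quad\text{with }\tu_h(0)=v_h.
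\end{equation}
Let $Y_h$ be the span of the characteristic functions $1_{V_z}$, $z\in Z_h^0$,
and set
\[
a_h(\psi,\eta)=-\sum_{z\in Z_h^0}\eta_z\int_{\partial V_z}\nabla\psi\cdot n\,d\sigma,
\quad\text{for }\psi\in S_h,\ \eta=\sum_z\eta_z1_{V_z}\in Y_h.
\]
For the analysis one chooses a locally defined bijection $J_h:S_h\to Y_h$,
which turns \eqref{fv} into
\begin{equation}\label{fvJ}
(\tu_{h,t},J_h\chi)+a_h(\tu_h,J_h\chi)=0,\quad\forall\chi\in S_h.
\end{equation}
Each of the two forms in \eqref{fvJ} presents an obstacle to an estimate like
\eqref{est}.

The first obstacle appears already for $k=1$. For the barycentric control
volumes one has $a_h(\psi,J_h\chi)=(\nabla\psi,\nabla\chi)$, by Bank and Rose
\cite{BR}, see also \cite{Hackbusch,XZ}, but the mass matrices differ.
Chatzipantelidis, Lazarov and Thom\'ee \cite{CLT} found that this matters for
nonsmooth data. For $d=2$ they proved the analogue of \eqref{est} with $r=2$
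and $s=0$ on symmetric triangulations. They also gave a quasiuniform family on
which, with $v_h=P_hv$, the error is only of first order.

For $k\ge2$ the form $a_h(\psi,J_h\chi)$ is in general nonsymmetric, and even
the stability of the stationary problem is in question. Coercivity has been
shown for particular quadratic and cubic schemes under restrictions on the
angles of the triangles, see Liebau \cite{Liebau}, Xu and Zou \cite{XZ}, Chen
\cite{Chen}, Chen, Wu and Xu \cite{CWX}, and Zhou and Wu \cite{ZW}. Zou
\cite{Zou} found one quadratic scheme in the plane that needs no such
restriction. Schemes of arbitrary degree on simplices were formulated in
\cite{VXW}, and Wang and Li \cite{WL} gave orthogonality conditions which yield
the optimal order in $L_2$ on triangles, provided the scheme is stable.
Stability for every degree is known on quadrilateral meshes, where tensor
products of Gauss points are available, see Zhang and Zou \cite{ZZ}. We know of
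no stability theorem for every degree on triangles or tetrahedra.

Our purpose is to remove both obstacles, for all $k$ and $d$. We show in
Theorem \ref{th:exist} that the control volumes can be chosen so that, on every
triangulation,
\begin{equation}\label{main}
(\psi,J_h\chi)=(\psi,\chi)\quad\text{and}\quad
a_h(\psi,J_h\chi)=(\nabla\psi,\nabla\chi),\quad\forall\psi,\chi\in S_h.
\end{equation}
These control volumes are the images of the usual ones under a piecewise linear
homeomorphism. In particular, each is a polyhedral ball around its node, with
the usual neighbors. By \eqref{main} the method is stable with no condition on
the mesh, and $\tu_h$ satisfies \eqref{est} in the whole range of $r$ and $s$.
For $k=1$ and $d=2$ there is also an explicit solution, in which the straight
dual edges are replaced by spirals. Read in the other direction, \eqref{main}
says that the Galerkin solution of any degree satisfies the balance law
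\eqref{fv} with its own flux $-\nabla u_h$. The conservation properties in
\cite{HEML,ZGD}, by contrast, concern postprocessed fluxes.

We then show that the second identity in \eqref{main} cannot be avoided. By
Theorem \ref{th:rigid} it holds for every scheme such that $a_h(\psi,J_h\chi)$
satisfies a uniform inf--sup condition, or is nonnegative, or is symmetric, on
all triangulations. Thus the angle restrictions in the coercivity results just
quoted cannot be removed by a sharper analysis or a better local choice of
$J_h$. In the plane we deduce that the usual control volumes need such a
restriction for every $k\ge2$, and that Zou's scheme is the only one in the
classical quadratic family that does not. For large $k$, a restriction is also
needed by all schemes with small, evenly spread convex control volumes.

Our control volumes are accordingly far from convex. They interlock, and we
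give no bound for the number of their faces, except that on each element it is
independent of the mesh. Their shape need not be known in order to assemble the
matrices. The idea behind them, that a partition of unity may be replaced by a
partition into sets without changing finitely many integrals, comes from
Lyapunov's convexity theorem in the form of Dvoretzky, Wald and Wolfowitz
\cite{DWW}. Here this has to be done on elements and facets simultaneously,
with polyhedra of a prescribed topological type.

The paper is arranged as follows. Section \ref{sec:prelim} defines the class of
schemes and the moment conditions which imply \eqref{main}. In Section
\ref{sec:error} we derive the error estimates from these conditions, and in
Section \ref{sec:construct} we construct control volumes that satisfy them.
Section \ref{sec:rigid} contains the converse theorem, and Section
\ref{sec:examples} its application to classical schemes. Variable coefficients
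are treated in Section \ref{sec:general}.

\section{Preliminaries}\label{sec:prelim}

Let $T\subset\R^d$ be a regular simplex with edges of length one, vertices
$\nu_0,\dots,\nu_d$, barycentric coordinates $\la_0,\dots,\la_d$ and facets
$F_i=\{\la_i=0\}$. For a multi-index $\al=(\al_0,\dots,\al_d)$ with $|\al|=k$,
let $z_\al$ be the node with barycentric coordinates $\al/k$, and let
$B_\al=(k!/\al!)\la^\al$ be the Bernstein polynomial. The $B_\al$ form a basis
of $\PP_k$, are positive inside $T$, and have sum one.

Each $\tau\in\T_h$ comes with an affine bijection $L_\tau:T\to\tau$. For $d=2$
we admit any maps that preserve orientation. For $d\ge3$ we number the vertices
of $\T_h$ in any way, and take the maps that preserve the order of the
vertices. These choices are regarded as part of the triangulation. They are
immaterial for schemes that are invariant under the symmetries of $T$.

By a \emph{partition} of a simplex we mean a finite covering by subsets with
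disjoint interiors, called pieces, each the closure of a nonempty open set with
piecewise smooth boundary. A partition $\{V_\al\}_{|\al|=k}$ of $T$ defines the
control volumes
\[
V_z=\bigcup\{L_\tau V_\al:\ \tau\in\T_h,\ L_\tau z_\al=z\}.
\]
We call it a \emph{reference partition} if $V_\al$ meets $F_i$ exactly when
$\al_i=0$, and if, in every triangulation, two elements with a common facet
assign the same subset of that facet to each node.

A \emph{scheme} is a reference partition together with a linear bijection
\[
J:\PP_k\to\operatorname{span}\{1_{V_\al}\},\qquad
Jp=\sum_\al(Jp)_\al1_{V_\al},\qquad\text{with }J1=1.
\]
We require that $(Jp)_\al$ depend only on the restriction of $p$ to the
smallest face of $T$ containing $z_\al$. We also require that, for $\chi\in
S_h$, all elements containing a node assign the same coefficient to it. The
elementwise application of $J$ is then a bijection $J_h:S_h\to Y_h$. Examples
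are interpolation, $(Jp)_\al=p(z_\al)$, and the map $JB_\al=1_{V_\al}$. The
method \eqref{fv} does not depend on $J$. That maps other than interpolation
are useful in its analysis was seen in \cite{ZZ,Zou,ZW}.

The usual, or \emph{standard}, reference partition is
\begin{equation}\label{standard}
V^0_\al=\{x\in T:\ g_\al(x)\le1\},\qquad
g_\al=\max_i(k\la_i-\al_i)-\min_i(k\la_i-\al_i).
\end{equation}
These are the Voronoi cells of the lattice of nodes, restricted to $T$. For
$k=1$ they give the barycentric control volumes, and for $d=2$ the barycentric
control volumes of the uniform subdivision of $T$ into $k^2$ triangles. On
$V^0_\al$ we have $|k\la_i-\al_i|<1$, and the trace of \eqref{standard} on a
facet is the standard partition of that facet. For $z\in Z_h^0$ the functions
$g_\al$ on the elements around $z$ fit together into a continuous function,
positively homogeneous about $z$ and positive elsewhere. The standard control
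volume $V_z^0$ is therefore a star-shaped polyhedral ball.

For any reference partition, $\partial V_z$ meets the facets of $\T_h$ in a set
of surface measure zero when $z\in Z_h^0$. The divergence theorem on each
$V_z\cap\tau$ thus gives, for $\eta\in Y_h$ and an elementwise smooth vector
field $g$,
\begin{equation}\label{green}
-\sum_{z\in Z_h^0}\eta_z\int_{\partial V_z}g\cdot n\,d\sigma
=\sum_{\tau\in\T_h}\Big(-\int_\tau\eta\,\nabla\cdot g\,dx
+\int_{\partial\tau}\eta\,g\cdot n\,d\sigma\Big).
\end{equation}
This suggests the following definition. A scheme is \emph{exact of degree
$(m,m')$} if, for all $p\in\PP_k$ and $0\le i\le d$,
\begin{equation}\label{moments}
\int_T(Jp-p)\,q\,dx=0,\ \ \forall q\in\PP_m,\qquad
\int_{F_i}(Jp-p)\,q\,d\sigma=0,\ \ \forall q\in\PP_{m'},
\end{equation}
where $\PP_{-1}=\{0\}$. The orthogonality conditions of \cite{WL} are of this
form, with $p$ restricted to linear functions.

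\begin{lemma}\label{le:exact}
If a scheme is exact of degree $(k-2,k-1)$, then the second identity in
\eqref{main} holds on every triangulation. If it is exact of degree $(k,k-1)$,
then both hold, and, with $C$ independent of $\T_h$,
\begin{equation}\label{load}
|(f,J_h\chi-\chi)|\le Ch^{j+1}\|f\|_{H^j}\|\nabla\chi\|,
\quad\forall\chi\in S_h,\ 0\le j\le k+1.
\end{equation}
\end{lemma}

\begin{proof}
The conditions \eqref{moments} are affine invariant. Take $g=\nabla\psi$ and
$\eta=J_h\chi$ in \eqref{green}. Since $\Delta\psi\in\PP_{k-2}$ on $\tau$ and
$\nabla\psi\cdot n\in\PP_{k-1}$ on its facets, we may replace $J_h\chi$ by
$\chi$ on the right, which gives $(\nabla\psi,\nabla\chi)$. The first identity
in \eqref{main} is the first condition in \eqref{moments} with $m=k$.

On a convex set, Poincar\'e's inequality holds with a constant bounded by the
diameter \cite{Bebendorf}. The norm of $J_h$ in $L_2(\tau)$ does not depend on
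$\tau$, and $J1=1$, so that
\begin{equation}\label{Jerr}
\|J_h\chi-\chi\|_{L_2(\tau)}\le Ch_\tau\|\nabla\chi\|_{L_2(\tau)}.
\end{equation}
Repeated use of the same inequality gives $q\in\PP_{j-1}$ with
$\|f-q\|_{L_2(\tau)}\le Ch_\tau^j\|f\|_{H^j(\tau)}$. Since $q$ is orthogonal to
$J_h\chi-\chi$ on $\tau$, \eqref{load} follows.
\end{proof}

\section{Error estimates for smooth and nonsmooth data}\label{sec:error}

Throughout this section the scheme is exact of degree $(k,k-1)$. That such
schemes exist for all $k$ and $d$ will be shown in Section
\ref{sec:construct}. We denote the Ritz projection onto $S_h$ by $R_h$.

\begin{theorem}\label{th:heat}
On every triangulation, the solutions of \eqref{fv} and \eqref{fem} with the
same $v_h$ coincide. If \eqref{approx} holds and $v_h=P_hv$, then
\[
\|\tu_h(t)-u(t)\|\le Ch^rt^{-(r-s)/2}|v|_s,\quad\text{for }0\le s\le r,\ t>0.
\]
\end{theorem}

\begin{proof}
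The first statement follows from \eqref{fvJ} and Lemma \ref{le:exact}. The
second is then \eqref{est}. We recall its proof, cf.\ \cite{BSTW} and
\cite[Chapter 3]{Thomee}, to make clear that only \eqref{approx} is needed.

Splitting the eigenfunction expansion of $w$ at the eigenvalue $h^{-2}$, we see
that \eqref{approx} also holds with $r$ replaced by $2$. By duality,
$\|R_hw-w\|\le Ch^s|w|_s$ for $s=2$ and $s=r$. For $|\arg\zeta|\le3\pi/4$, let
$w=(\zeta-\Delta)^{-1}v$, and let $w_h$ be its Galerkin approximation. Then
$\theta=w_h-R_hw$ satisfies
$\zeta\|\theta\|^2+\|\nabla\theta\|^2=\zeta(w-R_hw,\theta)$, so that
\[
\|w_h-w\|\le C\|R_hw-w\|\le C\min\big(h^r|\zeta|^{-1}|v|_r,\ h^2\|v\|\big).
\]
Let $F(t)v=u_h(t)-u(t)$. We invert the Laplace transform along the rays
$\arg\zeta=\pm3\pi/4$, joined by an arc of radius $1/t$, and find
\[
\|F(t)v\|\le Ch^r|v|_r\quad\text{and}\quad\|F(t)\|\le Ch^2t^{-1}.
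\]
The first bound is the case $s=r$, and it implies
$\|F(t)E(t)\|\le Ch^rt^{-r/2}$. Since $F(t)$ is selfadjoint and
$F(2t)=F(t)E(t)+E(t)F(t)+F(t)^2$, we have
\[
\|F(2t)\|\le Ch^rt^{-r/2}+Ch^2t^{-1}\|F(t)\|.
\]
Finitely many iterations give the case $s=0$ for $t\ge h^2$, and for $t\le h^2$
it follows from $\|F(t)\|\le2$. For $0<s<r$ we split the expansion of $v$ at
the eigenvalue $1/t$.
\end{proof}

Since the matrices agree, the two methods also coincide after discretization in
time, for instance by the backward Euler or Crank--Nicolson method. All
stability and error bounds for the fully discrete Galerkin method for
\eqref{heat} therefore carry over. In the stationary problem the two methods
differ through the right hand side.

\begin{theorem}\label{th:ell}
Let $-\Delta u=f$ in $\Om$ and $u=0$ on $\partial\Om$. On every triangulation
there is a unique $\tu_h\in S_h$ with $a_h(\tu_h,\eta)=(f,\eta)$ for all
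$\eta\in Y_h$, and
\[
\|\nabla(\tu_h-R_hu)\|\le Ch^{j+1}\|f\|_{H^j},\quad\text{for }0\le j\le k+1,
\]
with $C$ independent of $\T_h$. In particular, for regular families and convex
$\Om$,
\[
\|\nabla(\tu_h-u)\|\le Ch^k\|u\|_{H^{k+1}},\qquad
\|\tu_h-u\|\le Ch^{k+1}\big(\|u\|_{H^{k+1}}+\|f\|_{H^k}\big).
\]
\end{theorem}

\begin{proof}
By Lemma \ref{le:exact} the equations are equivalent to
$(\nabla(\tu_h-R_hu),\nabla\chi)=(f,J_h\chi-\chi)$ for $\chi\in S_h$, and we
apply \eqref{load}. The last two bounds follow with $j=k-1$ and $j=k$,
respectively, from the standard estimates for $R_hu-u$.
\end{proof}

\section{Control volumes with prescribed moments}\label{sec:construct}

We begin with the case treated in \cite{CLT}, where the solution is explicit.
For this purpose we rescale $T$ so that its vertices are $1,\omega,\bar\omega$
in the complex plane, with $\omega=e^{2\pi i/3}$. Its incircle is then
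$|\zeta|=\frac12$. Let $\Phi$ be the homeomorphism of $T$ given by
\[
\Phi(\zeta)=\zeta\,e^{16\pi i|\zeta|^3}\ \text{ for }|\zeta|\le\tfrac12,
\qquad\Phi(\zeta)=\zeta\ \text{ otherwise}.
\]
It turns the segments from the barycenter to the midpoints of the edges into
spirals that make one full turn.

\begin{proposition}\label{pr:spiral}
For $k=1$ and $d=2$, the scheme with $V_\al=\Phi(V_\al^0)$ and $J$ equal to
interpolation is exact of degree $(1,0)$. Hence, for convex $\Om$, any regular
family $\{\T_h\}$ and $v_h=P_hv$,
\[
\|\tu_h(t)-u(t)\|\le Ch^2t^{-1}\|v\|,\quad\text{for }t>0.
\]
\end{proposition}

\begin{proof}
The edges are still bisected, and $\Phi$ preserves area and commutes with
rotations. It thus suffices to show that
$\int_{\Phi(V)}\zeta\,dx=\int_T\la_0\zeta\,dx=|T|/12$, where $V$ is the
barycentric piece at $\nu_0=1$. The integrals of $\la_0,\la_1,\la_2$ over $V$
are $22,7,7$ times $|T|/108$, so that $\int_V\zeta\,dx=5|T|/36$. The part of
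$V$ inside the incircle is the sector $|\arg\zeta|\le\pi/3$, which contributes
$\sqrt3\int_0^{1/2}\rho^2d\rho=|T|/18$. Its image contributes
$\sqrt3\int_0^{1/2}\rho^2e^{16\pi i\rho^3}d\rho=0$. Since
$\frac5{36}-\frac1{18}=\frac1{12}$, the proof is complete.
\end{proof}

Some loss of symmetry is unavoidable here. In a partition that is invariant
under the reflections of $T$, the interior of the piece at $\nu_0$ cannot meet
the lines $\la_0=\la_1$ and $\la_0=\la_2$. If the interiors are connected, the
partition is therefore the barycentric one, and the counterexample of
\cite{CLT} applies.

We now turn to the general case. We abbreviate piecewise linear as PL.

\begin{theorem}\label{th:exist}
For all $d\ge2$, $k\ge1$ and $m\ge0$ there is a reference partition into
polyhedra such that, for all $\al$, all $i$ and all $q\in\PP_m$,
\begin{equation}\label{bern}
\int_{V_\al}q\,dx=\int_TB_\al q\,dx\quad\text{and}\quad
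\int_{V_\al\cap F_i}q\,d\sigma=\int_{F_i}B_\al q\,d\sigma.
\end{equation}
With $JB_\al=1_{V_\al}$ the scheme is thus exact of degree $(m,m)$. Moreover,
for every triangulation there is a PL homeomorphism $\Phi_h$ of $\overline\Om$
such that, for all $z\in Z_h^0$, we have $V_z=\Phi_h(V_z^0)$ and $z$ is an
interior point of $V_z$.
\end{theorem}

The proof rests on three lemmas. In them $S\subset\R^n$ is an $n$-simplex, and
$\al$ runs through a set of $N\ge2$ labels. The functions $\theta_\al$ are
continuous on $S$, are positive in its interior, and have sum one. For some of
the labels, distinct interior points $z_\al$ of $S$ are given.

The first lemma isolates the analytic part of the problem. A closed cube is
called \emph{plain} if it carries one label. It is called \emph{split} if it is
bisected by a hyperplane parallel to a facet and its halves carry different
labels.

\begin{lemma}\label{le:cubes}
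Let $n\ge1$, and let $\mathcal G$ be a tree whose vertices are the labels.
There is a finite family of disjoint plain and split cubes in the interior of
$S$ with the following properties.

\textup{(a)} The labels of a split cube are neighbors in $\mathcal G$, and each
given $z_\al$ is interior to a plain cube labeled $\al$.

\textup{(b)} Let $\{U_\al\}$ be any partition of $S$ such that $U_\al$ contains
the cubes and half cubes labeled $\al$. Then there is a PL homeomorphism $\Psi$
of $S$, equal to the identity outside the split cubes, such that
\[
\int_{\Psi(U_\al)}q\,dx=\int_S\theta_\al q\,dx,
\quad\text{for all $\al$ and all }q\in\PP_m.
\]
\end{lemma}

\begin{proof}
Let $M=\dim\PP_m$. The families $(\ell_\al)$ of linear functionals on $\PP_m$
with $\sum_\al\ell_\al=0$ form a space $W$ of dimension $(N-1)M$. Fix a closed
ball $D$ inside $S$. For each edge $\al\beta$ of $\mathcal G$ choose $M$
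interior points of $S\setminus D$ that are unisolvent for $\PP_m$. We take all
these $(N-1)M$ points $y_j$ distinct from each other and from the given points.
Let $w_j\in W$ have the component $q\mapsto q(y_j)$ at $\al$, its negative at
$\beta$, and zero elsewhere. The $w_j$ are linearly independent, as one sees by
removing the leaves of the tree one at a time. They are thus a basis of $W$.

The split cubes will be $y_j+\de Q$, where $Q=[-1,1]^n$ and $\de$ is small,
with the label $\al$ on the lower half and $\beta$ on the upper half. For
$|s_j|<1$, consider the PL homeomorphism of $Q$ that fixes $\partial Q$, moves
the origin to $(0,\dots,0,s_j)$, and is affine on the segments from the origin
to $\partial Q$. It maps the lower half onto
$\{(x',x_n)\in Q:\ x_n\le s_j(1-|x'|_\infty)\}$, where $|x'|_\infty=0$ if
$n=1$. Let $\Psi_s$, $s=(s_j)$, act in this way in each split cube. With
$H_\al$ the union of the half cubes labeled $\al$, define $G(s)\in W$ by
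\[
G(s)_\al(q)=\int_{\Psi_s(H_\al)}q\,dx-\int_{H_\al}q\,dx .
\]
This is a polynomial map with $G(0)=0$ and
$\partial_{s_j}G(0)=c_n\de^n(w_j+O(\de))$, where $c_n>0$. For small $\de$ its
range therefore contains a neighborhood $\mathcal N$ of $0$ in $W$.

Let $H=\bigcup H_\al$, and define $p_\al\in\PP_m$ by
\[
\int_Dp_\al q\,dx=\int_H\theta_\al q\,dx-\int_{H_\al}q\,dx,\quad\forall q\in\PP_m.
\]
Then $\sum p_\al=0$ and $p_\al=O(\de^n)$. For small $\de$ the functions
$\theta'_\al=\theta_\al+1_Dp_\al$ are thus nonnegative, have sum one, and
satisfy
\begin{equation}\label{rest}
\int_S\theta_\al q\,dx=\int_{H_\al}q\,dx+\int_{S\setminus H}\theta_\al'q\,dx,
\quad\forall q\in\PP_m.
\end{equation}
We now fix $\de$, and with it $\mathcal N$.

Given $\ep>0$, we choose the plain cubes in $S\setminus H$ as follows. First
put a very small cube labeled $\al$ around each given $z_\al$. Fill all but a
small part of the remaining open set with cubes of a fine grid. Divide each
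grid cube into many equal cubes, and distribute the labels among these in
proportions close to the averages of the $\theta'_\al$ over the grid cube.
Finally shrink the cubes slightly, to make them disjoint. If $K_\al$ is the
union of the plain cubes labeled $\al$, we can achieve in this way that
\[
\Big|S\setminus\big(H\cup\textstyle\bigcup_\al K_\al\big)\Big|\le\ep,\qquad
\Big|\displaystyle\int_{K_\al}q\,dx-\int_{S\setminus H}\theta'_\al q\,dx\Big|
\le\ep\max_S|q|,\quad\forall q\in\PP_m.
\]

For any partition as in (b), the functionals
$\ell_\al(q)=\int_S\theta_\al q\,dx-\int_{U_\al}q\,dx$ form an element of $W$,
and $|\ell_\al(q)|\le2\ep\max_S|q|$ by \eqref{rest}. Hence
$(\ell_\al)\in\mathcal N$ if $\ep$ is small, independently of the partition. We
then take $\Psi=\Psi_s$, where $G(s)=(\ell_\al)$.
\end{proof}

The second lemma is a simple case of the disc theorem of PL topology, cf.\
\cite[Chapter 3]{RS}. Let $\mathcal C$ be the set of $l$-tuples
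$(A_1,\dots,A_l)$ of orientation preserving affine maps of $Q$ onto disjoint
subsets of the interior of $S$.

\begin{lemma}\label{le:move}
Let $n\ge2$. For any $(A_j),(A_j')\in\mathcal C$ there is a PL homeomorphism
$\Phi$ of $S$, equal to the identity on $\partial S$, with $\Phi\circ A_j=A_j'$
for all $j$.
\end{lemma}

\begin{proof}
The existence of $\Phi$ is an equivalence relation on $\mathcal C$, and we
claim that its classes are open. Triangulate $S$ so that the $A_j(Q)$ are
subcomplexes. Move the vertices in $A_j(Q)$ by $A_j'A_j^{-1}$, keep the others
fixed, and extend linearly. If $(A_j')$ is close to $(A_j)$, the displacement
has Lipschitz constant less than one and vanishes on $\partial S$, so that we
obtain a homeomorphism as required.

It remains to note that $\mathcal C$ is connected. Indeed, the images may be
shrunk about their centers, and both the matrices with positive determinant and
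the $l$-tuples of distinct interior points of $S$ form path connected sets, the
latter because $n\ge2$.
\end{proof}

\begin{lemma}\label{le:deform}
Let $n\ge2$, and let $\{U_\al\}$ be any partition of $S$ into polyhedra, not
necessarily connected. There is a PL homeomorphism $\Phi$ of $S$, equal to the
identity on $\partial S$, such that each given $z_\al$ is interior to
$\Phi(U_\al)$ and
\[
\int_{\Phi(U_\al)}q\,dx=\int_S\theta_\al q\,dx,
\quad\text{for all $\al$ and all }q\in\PP_m.
\]
\end{lemma}

\begin{proof}
Join two labels if their pieces share an $(n-1)$-dimensional interface. This
graph is connected, and we apply Lemma \ref{le:cubes} to a spanning tree. For
each plain cube labeled $\al$ choose a small cube inside $U_\al$. For each
split cube labeled $\al,\beta$ choose a small cube with one half in $U_\al$ and
the other in $U_\beta$. We take these small cubes disjoint and interior to $S$.
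Since $n\ge2$, each can be mapped onto its counterpart by an orientation
preserving affine map that respects the labels. By Lemma \ref{le:move} these
maps extend to a PL homeomorphism $\Phi_1$ fixing $\partial S$. Lemma
\ref{le:cubes}(b) applies to $\{\Phi_1(U_\al)\}$, and we set
$\Phi=\Psi\circ\Phi_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:exist}]
We first construct a polyhedral reference partition $\{U_\al\}$ with three
properties. It satisfies the second condition in \eqref{bern}; a node
$z_\al\in\partial T$ lies in no piece other than $U_\al$; and on every
triangulation its control volumes for $z\in Z_h^0$ are the images of the
$V_z^0$ under a PL homeomorphism of $\overline\Om$.

\emph{The case $d\ge3$.} Apply Lemma \ref{le:deform} to the standard partition
of the $(d-1)$-dimensional reference simplex, with its Bernstein polynomials
and its interior nodes. Transfer the resulting homeomorphism to each $F_i$ by
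the order preserving affine map. Since it fixes the boundary of the facet, we
obtain a PL homeomorphism of $\partial T$. Extend it to $T$ by coning from the
barycenter, and let $U_\al$ be the image of $V_\al^0$. The restriction of
$B_\al$ to $F_i$ is a Bernstein polynomial of $F_i$ if $\al_i=0$, and vanishes
otherwise. This gives the first property, and the second holds by construction.
As the $L_\tau$ preserve order, the copies of the homeomorphism on two elements
agree on their common face. Hence $\{U_\al\}$ is a reference partition with the
third property.

\emph{The case $d=2$.} Here Lemma \ref{le:deform} is not available on the
edges, and we let the control volumes cross each edge several times. Let
$b_i(t)=\binom kit^i(1-t)^{k-i}$, $0\le i\le k$. Apply Lemma \ref{le:cubes} to
$S=[0,\frac12]$, the functions $b_i$, the points $i/k\in(0,\frac12)$, and the
tree in which $i$ is joined to $i+1$. Fill the gaps in $S$ left by the
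resulting intervals with finitely many labeled intervals, in such a way that
consecutive labels differ by at most one, the first label is $0$, and the last
is $\lfloor k/2\rfloor$. Then apply the homeomorphism $\Psi$ of the lemma, and
extend the partition to $[0,1]$ by the symmetry $t\mapsto1-t$, $i\mapsto k-i$.
We obtain finite unions of intervals $E_0,\dots,E_k$ with
\begin{equation}\label{edge}
\int_{E_i}q\,dt=\int_0^1b_iq\,dt,\quad\forall q\in\PP_m.
\end{equation}
The label changes by exactly one at each break point, and $i/k$ lies only in
$E_i$.

Place $T$ above the edge $[0,1]\times\{0\}$. Choose $0<a<a'<1/(2k)$, with $a'$
smaller than the first break point. Let $R=[a,1-a]\times[-\de,\de]$, let $R^+$
be its upper half, and let $\iota$ be the half turn about $(\frac12,0)$. For
small $\de$, the rectangle $R^+$ and its images under the rotations of $T$ are
disjoint subsets of $T$, each meeting only one edge. Moreover, the standard
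partition of $R^+$ is given by the vertical strips
$\Sigma_i=\{|kx_1-i|\le\frac12\}$.

Since the labels change by one, there is a PL function $w$ on $[a,1-a]$ such
that $w(1-t)=1-w(t)$, $w(t)=t$ on $[a,a']$, $a'<w<1-a'$ on $(a',1-a')$, and
\[
|kw(t)-i|<\tfrac12\quad\text{for $t$ in the interior of }E_i.
\]
Let $y$ be the PL function with the values $0,-\de/2,\de/2,0$ at
$a,a',1-a',1-a$. The path $\gamma=(w,y)$ is simple, because $y$ is strictly
increasing on $[a',1-a']$, and $\gamma(1-t)=\iota\gamma(t)$. It cuts $R$ into
an upper polygon $D^+$ and a lower polygon $D^-=\iota D^+$. By the PL
Schoenflies theorem in the plane there is a PL homeomorphism $\Theta:D^+\to
R^+$ which is the identity on $\partial R\cap R^+$ and maps $\gamma(t)$ to
$(t,0)$. With $\Theta=\iota\Theta\iota$ on $D^-$, it becomes a PL homeomorphism
of $R$ fixing $\partial R$.

Now replace $\Sigma_i\cap R^+$ by $\Theta(\Sigma_i\cap D^+)$ in the standard
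partition, and carry this change to the other two edges by the rotations of
$T$. This defines $\{U_\al\}$. Its traces on the edges are the sets $E_i$. By
their symmetry it is a reference partition, and by \eqref{edge} it has the
first two properties. Since the $L_\tau$ preserve orientation, two triangles
with a common edge form a piecewise affine copy of $T\cup\iota T$. In this copy
the change at the common edge replaces $\Sigma_i\cap R$ by
$\Theta(\Sigma_i\cap R)$. The changes at edges on $\partial\Om$ affect only the
control volumes of boundary nodes. The copies of $\Theta$ at the interior edges
therefore provide the homeomorphism in the third property.

\emph{Conclusion.} In both cases, apply Lemma \ref{le:deform} on $T$ to
$\{U_\al\}$, with $\theta_\al=B_\al$ and the interior nodes, and set
$V_\al=\Phi(U_\al)$. This gives the first condition in \eqref{bern}. Since
$\Phi$ fixes $\partial T$, the three properties are preserved. Each node now
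lies in only one piece, and is hence interior to its control volume.
\end{proof}

\section{Necessity of the moment conditions}\label{sec:rigid}

In this section we determine all schemes that are stable without a condition on
the mesh. The pieces need not be polyhedral, connected or symmetric.

\begin{theorem}\label{th:rigid}
Let $d\ge2$ and $k\ge1$. For any scheme the following are equivalent, where
\textup{(i)--(iv)} are required for all triangulations of all convex polyhedra,
and all $\psi,\chi\in S_h$.
\begin{enumerate}
\item[(i)] There is $c>0$, independent of the triangulation, such that
\[
\sup_{0\ne\varphi\in S_h}\frac{a_h(\psi,J_h\varphi)}{\|\nabla\varphi\|}
\ge c\,\|\nabla\psi\|.
\]
\item[(ii)] $a_h(\chi,J_h\chi)\ge0$.
\item[(iii)] $a_h(\psi,J_h\chi)=a_h(\chi,J_h\psi)$.
\item[(iv)] $a_h(\psi,J_h\chi)=(\nabla\psi,\nabla\chi)$.
\item[(v)] The scheme is exact of degree $(k-2,k-1)$.
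\end{enumerate}
\end{theorem}

We call a vector $e$ \emph{transversal} if it is parallel to no facet of $T$,
and we set
\[
b_e(q,p)=-\int_TJp\;\partial_eq\,dx+\int_{\partial T}Jp\;q\;e\cdot n\,d\sigma,
\quad\text{for }q\in\PP_{k-1},\ p\in\PP_k.
\]
The first step is to test the scheme on meshes with one flat element.

\begin{lemma}\label{le:flat}
Assume \textup{(i)}, \textup{(ii)} or \textup{(iii)}, and let $e$ be
transversal. Then
\begin{equation}\label{key}
p\in\PP_k,\quad\partial_ep=0\qquad\Longrightarrow\qquad
b_e(q,p)=0,\quad\forall q\in\PP_{k-1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $|e|=1$, put the barycenter of $T$ at the origin, and let
$L_\ep=I-(1-\ep)ee^T$ and $\tau_\ep=L_\ep T$. Join the facets of $\tau_\ep$
with $e\cdot n>0$ to the point $e$, and the other facets to $-e$. By
transversality these $d+1$ simplices are nondegenerate even for $\ep=0$, when
they fill the bipyramid $K$ with base $L_0T$ and apices $\pm e$. Triangulate
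the shell between $\partial K$ and $\partial(2K)$ without subdividing the
facets of $K$, and move the vertices $L_0\nu_j$ to $L_\ep\nu_j$. For small
$\ep>0$ this gives a triangulation of $2K$ in which all nodes of $\tau_\ep$ are
interior, and in which all other elements stay nondegenerate as $\ep\to0$. We
may assume that $L_{\tau_\ep}=L_\ep$.

We identify the spaces $S_h$ for different $\ep$ through the nodal values, and
write $\wh\chi=\chi\circ L_\ep$ on $T$. Every polynomial in $\PP_k$ is of this
form. Let $e,e_2,\dots,e_d$ be an orthonormal basis. By \eqref{green}, the
contribution of $\tau_\ep$ to $a_h(\psi,J_h\chi)$ is
\[
\ep^{-1}b_e(\partial_e\wh\psi,\wh\chi)
+\ep\sum_{j\ge2}b_{e_j}(\partial_{e_j}\wh\psi,\wh\chi),
\]
and its contribution to $\|\nabla\psi\|^2$ is
$\ep^{-1}\|\partial_e\wh\psi\|^2_{L_2(T)}
+\ep\sum_{j\ge2}\|\partial_{e_j}\wh\psi\|_{L_2(T)}^2$. Hence
\begin{equation}\label{expand}
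a_h(\psi,J_h\chi)=\ep^{-1}b_e(\partial_e\wh\psi,\wh\chi)+r_\ep(\psi,\chi),
\end{equation}
where $r_\ep(\psi,\chi)$ is bounded as $\ep\to0$ for fixed $\psi$ and $\chi$.
Further, for fixed $\chi$ we have $|r_\ep(\psi,\chi)|\le C\|\nabla\psi\|$,
uniformly in $\psi$ and $\ep$.

Let $N_e$ be the kernel of $\partial_e$ in $\PP_k$, and let $N_e'$ be the set
of $p\in\PP_k$ with $b_e(\cdot,p)=0$. We must show that $N_e\subset N_e'$. Note
that $\partial_e$ maps $\PP_k$ onto $\PP_{k-1}$.

Assume (i). A square matrix and its transpose have the same smallest singular
value, so that (i) also holds with the roles of the two arguments exchanged. If
$\wh\chi\in N_e'$, then \eqref{expand} shows that $\|\nabla\chi\|$ is bounded
as $\ep\to0$, whence $\wh\chi\in N_e$. Thus $N'_e\subset N_e$. Equality follows
from $\dim N_e'\ge\dim\PP_k-\dim\PP_{k-1}=\dim N_e$.

Assume (ii). By \eqref{expand}, $b_e(\partial_ew,w)\ge0$ for all $w\in\PP_k$.
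For $p\in N_e$ we replace $w$ by $w+tp$ and find
$b_e(\partial_ew,w)+t\,b_e(\partial_ew,p)\ge0$ for all real $t$. Hence $p\in
N_e'$.

Finally, (iii) and \eqref{expand} give
$b_e(\partial_ew,p)=b_e(\partial_ep,w)=0$ for $p\in N_e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:rigid}]
By Lemma \ref{le:exact}, (v) implies (iv), which implies (i)--(iii). It remains
to deduce (v) from \eqref{key}.

We begin with the facets. For points $\zeta_j=(\xi_j,\xi_j')$, $0\le j\le d$,
in the closed unit disc of $\R^2$, let
\[
p=\Big(\sum_j\xi_j\la_j\Big)^k,\qquad q=\Big(\sum_j\xi'_j\la_j\Big)^{k-1},
\qquad\mathcal E_i(\zeta)=\frac1{|F_i|}\int_{F_i}(Jp-p)\,q\,d\sigma.
\]
The function $\mathcal E_i$ is continuous. It does not depend on $\zeta_i$,
because the trace of $Jp$ on $F_i$ is determined by that of $p$. Suppose that
$\zeta_i$ is the mean of the other $d$ points, and let
$e=\nu_i-d^{-1}\sum_{j\ne i}\nu_j$. Then $\partial_e\la_i=1$ and
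$\partial_e\la_j=-1/d$ for $j\ne i$. Thus $e$ is transversal, and
$\partial_ep=\partial_eq=0$. By \eqref{key} and the divergence theorem,
$\int_{\partial T}(Jp-p)\,q\;e\cdot n\,d\sigma=0$. Since
$|F_j|\,n=-d\,|T|\,\nabla\la_j$ on $F_j$, this reads
\begin{equation}\label{mean}
\mathcal E_i(\zeta)=\frac1d\sum_{j\ne i}\mathcal E_j(\zeta),
\quad\text{if }\ \zeta_i=\frac1d\sum_{j\ne i}\zeta_j.
\end{equation}
This relation has the form of the knot insertion formula for simplex splines,
cf.\ \cite{Micchelli}. We use it as a mean value property.

Let $M$ be the maximum of $|\mathcal E_i(\zeta)|$ over all $i$ and $\zeta$.
Among the maximizing pairs $(i,\zeta)$ choose one for which
$\sum_{j\ne i}|\zeta_j|^2$ is least. We may take $\zeta_i$ to be the mean of
the other points. By \eqref{mean}, every pair $(j,\zeta)$ is then maximizing,
and the minimality gives $|\zeta_j|\le|\zeta_i|$ for all $j$. By strict
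convexity all the $\zeta_j$ coincide. Thus $p$ is constant, and $M=0$ because
$J1=1$. The polynomials $p$ and $q$ used here span $\PP_k$ and $\PP_{k-1}$, and
so the second condition in \eqref{moments} holds with $m'=k-1$.

With this, \eqref{key} and Green's formula show that
$\int_T(Jp-p)\,\partial_eq\,dx=0$ for $q\in\PP_{k-1}$, whenever $e$ is
transversal and $\partial_ep=0$. Here $\partial_eq$ is an arbitrary element of
$\PP_{k-2}$. Let $\ell$ be an affine function whose gradient is not a multiple
of the normal of any facet. Since $d\ge2$, there is a transversal $e$ with
$\partial_e\ell=0$, and we may take $p=\ell^k$. Such $\ell$ are dense among the
affine functions, so that their $k$th powers span $\PP_k$. This proves the
first condition in \eqref{moments} with $m=k-2$.
\end{proof}

If (v) fails, the coercivity is thus lost on some triangulation, and hence at
some positive value of the smallest angle. The theorem does not assert that the
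system matrix is singular on some mesh.

\section{Examples of schemes that require an angle condition}
\label{sec:examples}

Let $d=2$. We call a reference partition \emph{unconditionally stable} if the
conditions of Theorem \ref{th:rigid} hold for some choice of $J$. Our first
example concerns the position of the dual mesh on the edges.

\begin{proposition}\label{pr:gauss}
If an unconditionally stable partition divides an edge into $k+1$ intervals,
then the break points are the $k$ Gauss points of that edge. In particular, the
standard partition is not unconditionally stable for any $k\ge2$.
\end{proposition}

\begin{proof}
Identify the edge with $[-1,1]$, and let $\omega(t)=\prod_{j=1}^k(t-t_j)$, with
$t_j$ the break points. A vertex belongs only to its own piece, and $Jp=p$ at
the vertices, since $J1=1$. The jumps of $Jp$ occur at the zeros of $\omega$.
Hence (v) and integration by parts give
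\[
0=\int_{-1}^1(Jp-p)\,\omega'\,dt=\int_{-1}^1p'\omega\,dt,\quad\forall p\in\PP_k,
\]
so that $\omega$ is a multiple of the Legendre polynomial. The squares of its
zeros have the sum $k(k-1)/(2k-1)$. For the standard partition the
corresponding sum is $(k^2-1)/(3k)$, which is different for $k\ge2$.
\end{proof}

In the classical quadratic schemes, see \cite{XZ,ZW}, the piece at $\nu_0$ is a
quadrilateral. Its other corners lie at the fraction $s_1$ of the two edges
from $\nu_0$, and at the fraction $s_2$ of the median, so that its area is
$s_1s_2|T|$. Unconditional stability requires $s_1=(3-\sqrt3)/6$, by
Proposition \ref{pr:gauss}. Let $Jp$ be the characteristic function of this
piece. By (v), the quadratic $p$ has the values $1,0,0$ at the vertices and the
means $s_1,s_1,0$ over the edges. Its mean over $T$ is therefore
$s_1-\frac16=s_1^2$, and by (v) this equals $s_1s_2$. Thus $s_2=s_1$, which is
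the scheme of \cite{Zou}.

Our second example shows that, for large $k$, Gauss points on the edges do not
help if the interior pieces are convex and evenly spread. The total number of
pieces is $(\frac12+o(1))k^2$.

\begin{proposition}\label{pr:convex}
Fix $C_0>0$ and a compact subset $K$ of the interior of $T$. As $k\to\infty$,
an unconditionally stable partition has at most $(1/\pi+o(1))k^2$ convex pieces
of diameter at most $C_0/k$ in $K$. In particular, for large $k$, fewer than
two thirds of its pieces are of this kind.
\end{proposition}

\begin{proof}
The map $\varphi=(\la_0^{1/2},\la_1^{1/2},\la_2^{1/2})$ takes $T$ onto an
octant of the unit sphere, of area $\pi/2$. It thus suffices to show that, for
any sequence of such pieces $V^k$,
\begin{equation}\label{area}
\liminf k^2|\varphi(V^k)|\ge\pi^2/2.
\end{equation}
Passing to a subsequence, we may assume that points $x_k\in V^k$ converge to
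$x_*\in K$. With $\varphi_*=\varphi(x_*)$, the sets
$G_k=k\,D\varphi(x_*)(V^k-x_k)$ are uniformly bounded convex subsets of the
plane $\varphi_*^\perp$, and $k^2|\varphi(V^k)|=(1+o(1))|G_k|$. We may also
assume that the normalized area measures $\mu_k$ on $G_k$ converge weakly to a
probability measure $\mu$. We claim that
\begin{equation}\label{fourier}
\int e^{2iw\cdot y}\,d\mu(y)=0,\quad\text{for all unit vectors }w\perp\varphi_*.
\end{equation}

The operator $J$ maps $\la_0\la_1\la_2\PP_{k-3}$ into, and by dimension onto,
the span of the characteristic functions of the interior pieces. Let $n=k-2$.
By (v), we then have $\int_{V^k}q\,dx=0$ for every $q\in\PP_n$ that is
orthogonal to $\PP_{n-1}$ with the weight $\la_0\la_1\la_2$. We obtain such $q$
from spherical harmonics in the usual way, cf.\ \cite{DX}. Let
$c=\varphi_*+iw$, so that $\sum c_j^2=0$, and set
\[
q(x)=\int_{[-1,1]^3}\Big(\sum_{j=0}^2c_j\varphi_j(x)t_j\Big)^{2n}
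\prod_{j=0}^2(1-t_j^2)^{1/2}\,dt.
\]
Only even powers of the $\varphi_j$ remain after the integration, so that
$q\in\PP_n$. Write a point of the unit sphere in $\R^{12}$ as $(X_0,X_1,X_2)$,
with $X_j\in\R^4$, and put $\la_j=|X_j|^2$. The surface measure then
corresponds to the weight $\la_0\la_1\la_2$. Moreover, $q$ is a multiple of the
average of the harmonic polynomial $(\sum_jc_jX_{j,1})^{2n}$ over the rotations
of each $X_j$. It is therefore orthogonal to the polynomials in $X$ of degree
less than $2n$, as required.

For $x=x_*$, the modulus of $\sum c_j\varphi_jt_j$ is the length of the
projection of the vector $(\varphi_jt_j)$ onto the span of $\varphi_*$ and $w$.
For all but finitely many $w$, it attains its maximum $1$ only at
$t=\pm(1,1,1)$. Fix such a $w$, and let
$\gamma_j=c_j\varphi_j/(c\cdot\varphi)$. Then
\[
\sum_jc_j\varphi_jt_j=(c\cdot\varphi)\Big(1-\sum_j\gamma_j(1-t_j)\Big),
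\qquad\operatorname{Re}\gamma_j(x_*)=\la_j(x_*)>0.
\]
We substitute $t_j=1-s_j/n$ near $(1,1,1)$, and use the symmetry $t\mapsto-t$.
Dominated convergence gives, as $n\to\infty$ and $x\to x_*$,
\[
n^{9/2}\,(c\cdot\varphi(x))^{-2n}\,q(x)\to
2\prod_{j=0}^2\int_0^\infty e^{-2\gamma_j(x_*)s}(2s)^{1/2}\,ds\ne0.
\]
With $y=k\,D\varphi(x_*)(x-x_k)$ we have $c\cdot y=iw\cdot y$, and
$c\cdot\varphi_*=1$. Hence $q(x)/q(x_k)=e^{2iw\cdot y}+o(1)$, uniformly on
$V^k$. This proves \eqref{fourier} for these $w$, and by continuity for all
$w$.

Suppose now that, along a subsequence, $G_k$ has width at most $L<\pi$ in a
direction $w_k\to w$. Since $G_k$ is convex, the density of $w_k\cdot y$ under
$\mu_k$ is concave on an interval of length at most $L$. Its even part about
the midpoint is then an average of uniform densities on centered subintervals.
It follows that $|\int e^{2iw_k\cdot y}d\mu_k|\ge(\sin L)/L>0$, which
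contradicts \eqref{fourier}. The least width of $G_k$ is thus at least
$\pi-o(1)$. The area of a plane convex set is at least half the product of its
diameter and its least width, and \eqref{area} follows.
\end{proof}

The planar control volumes of Theorem \ref{th:exist} meet an edge in several
intervals. We do not know whether, for every $k$, unconditional stability can
also be achieved with one interval for each node and nonconvex pieces.

\section{Equations with variable coefficients}\label{sec:general}

In this last section we replace $-\Delta$ in \eqref{heat} by
$Au=-\nabla\cdot(\kappa\nabla u)+\beta u$. Here $\kappa$ is a symmetric
positive definite matrix function and $\beta\ge0$, both smooth on
$\overline\Om$. The norms $|\cdot|_s$ are now those defined by $A$, and the
Galerkin method uses the form
$a(\psi,\chi)=(\kappa\nabla\psi,\nabla\chi)+(\beta\psi,\chi)$. The finite
volume element method is \eqref{fvJ}, with
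\[
a_h(\psi,\eta)=-\sum_{z\in Z_h^0}\eta_z\int_{\partial V_z}
\kappa\nabla\psi\cdot n\,d\sigma+(\beta\psi,\eta).
\]
In \cite{CLT} the coefficients are frozen on each element, in order to obtain a
symmetric form. We do not need this modification. Instead we use a scheme that
is exact of degree $(2k-1,2k-1)$, which exists by Theorem \ref{th:exist}. Let
\[
\varepsilon_h=\max_{\tau\in\T_h}h_\tau^{k+2}/\rho_\tau .
\]
For regular families $\varepsilon_h\le Ch^{k+1}$.

\begin{lemma}\label{le:var}
With $C$ independent of $\T_h$,
\[
|a_h(\psi,J_h\chi)-a(\psi,\chi)|\le C\varepsilon_h\|\nabla\psi\|\,\|\nabla\chi\|,
\quad\forall\psi,\chi\in S_h.
\]
\end{lemma}

\begin{proof}
By \eqref{green}, the contribution of $\tau$ to the difference of the principal
parts is $\Lambda(\kappa\nabla\psi)$, where
\[
\Lambda(g)=-\int_\tau(J_h\chi-\chi)\,\nabla\cdot g\,dx
+\int_{\partial\tau}(J_h\chi-\chi)\,g\cdot n\,d\sigma.
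\]
This functional vanishes on vector fields with components in $\PP_{2k-1}$. It
also equals the sum, over the interfaces between the pieces in $\tau$, of the
jump of $J_h\chi$ times the flux of $g$, minus $\int_\tau g\cdot\nabla\chi\,dx$.
The interfaces have measure at most $C|\tau|/\rho_\tau$, and the jumps are
bounded by $Ch_\tau\max_\tau|\nabla\chi|$. Hence
\[
|\Lambda(g)|\le Ch_\tau\rho_\tau^{-1}|\tau|\,\max_\tau|g|\,\max_\tau|\nabla\chi|.
\]
We take $g=(\kappa-\kappa_\tau)\nabla\psi$, with $\kappa_\tau$ a Taylor
polynomial of $\kappa$ of degree $k$ on $\tau$, and use the affine invariant
inequality $|\tau|^{1/2}\max_\tau|p|\le C\|p\|_{L_2(\tau)}$ for $p\in\PP_k$.
This gives the desired bound for the principal part.

Similarly, let $\beta_\tau$ be a Taylor polynomial of $\beta$ of degree $k-1$.
Then $\beta_\tau\psi$ is orthogonal to $J_h\chi-\chi$ on $\tau$, and
\eqref{Jerr} shows that
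\[
\Big|\int_\tau\beta\psi\,(J_h\chi-\chi)\,dx\Big|
\le Ch_\tau^{k+1}\|\psi\|_{L_2(\tau)}\|\nabla\chi\|_{L_2(\tau)}.
\]
Summation over $\tau$ and Friedrichs' inequality complete the proof.
\end{proof}

\begin{theorem}\label{th:var}
There are $\varepsilon_0,c>0$, independent of $\T_h$, such that
$a_h(\chi,J_h\chi)\ge c\|\nabla\chi\|^2$ on $S_h$ whenever
$\varepsilon_h\le\varepsilon_0$. If, in addition, \eqref{approx} holds and
$v_h=P_hv$, then
\[
\|\tu_h(t)-u(t)\|\le C\big(h^rt^{-(r-s)/2}+\varepsilon_h\big)|v|_s,
\quad\text{for }0\le s\le r,\ t>0.
\]
For the stationary problem $Au=f$, the last two estimates of Theorem
\ref{th:ell} remain valid for regular families, convex $\Om$ and small $h$.
\end{theorem}

\begin{proof}
The coercivity is a consequence of Lemma \ref{le:var}. Let $u_h$ be the
Galerkin solution, for which the proof of \eqref{est} is unchanged. Since the
mass matrices agree, $\de=\tu_h-u_h$ satisfies $\de(0)=0$ and
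\[
(\de_t,\chi)+a_h(\de,J_h\chi)=a(u_h,\chi)-a_h(u_h,J_h\chi),\quad\forall\chi\in S_h.
\]
With $\chi=\de$, the coercivity and Lemma \ref{le:var} yield
\[
\|\de(t)\|^2\le C\varepsilon_h^2\int_0^t\|\nabla u_h\|^2\,dt'
\le C\varepsilon_h^2\|v\|^2,
\]
which proves the parabolic estimate. In the stationary case the term
$(\de_t,\chi)$ is absent, and $(f,J_h\chi-\chi)$ is added on the right. By
\eqref{load} we obtain
$\|\nabla\de\|\le C\varepsilon_h\|f\|+Ch^{j+1}\|f\|_{H^j}$, and we conclude as
in Theorem \ref{th:ell}.
\end{proof}

\end{document}
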